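\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\La}{\widehat{\lambda}}
\newcommand{\St}{\widetilde{S}}
\newcommand{\CO}{\mathcal{C}^{\mathrm{Twist}}(\widehat{\lambda})}
\newcommand{\aT}{\mathfrak{a}_\Theta}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathrm{O}}

\begin{document}

\title{Global cataclysms and nonabelian shears for Anosov representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda$ be a maximal geodesic lamination in a closed surface, and let $G$ be a linear semisimple Lie group. We show that the cataclysms of a $\Theta$--Anosov representation into $G$, previously constructed for small shears, are defined on an explicit convex polyhedron. This domain is maximal among representations that are Anosov along $\lambda$, and we determine the fibres of the cataclysm map. The result follows from a parametrization of all representations that are Anosov along $\lambda$, by shears with values in a Levi subgroup. As an application, we extend the Bonahon--Dreyer parametrization of Hitchin components to all $\Theta$--positive representations, and we prove that their cataclysms remain $\Theta$--positive on the whole polyhedron.
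\end{abstract}
\maketitle

Throughout this article, $S$ is a closed oriented hyperbolic surface with fundamental group $\Gamma$, and $\lambda\subset S$ is a maximal geodesic lamination. Its lift $\widetilde\lambda$ cuts the universal cover $\St$ into ideal triangles, the \emph{plaques}. W.~Thurston \cite{Th} deformed the metric of $S$ by sliding the plaques along the leaves, and called these deformations \emph{cataclysms}. G.~Dreyer \cite{Dr} extended them to F.~Labourie's Anosov representations into $\PSL_n(\R)$ \cite{La}, and M.~Pfeil \cite{Pf} to the general Anosov representations of \cite{GW1}.

Let $G$ be a connected, noncompact, linear semisimple Lie group. Let $\Theta$ be a nonempty set of simple restricted roots, invariant under the opposition involution $\iota$. The shear of a cataclysm belongs to the finite-dimensional vector space $\CO$ of twisted transverse cocycles for the orientation cover $\La$ of $\lambda$; see \S\ref{sect:cocycles}.

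\begin{thm}[Dreyer \cite{Dr}, Pfeil \cite{Pf}]\label{thm:local}
Let $\rho\colon\Gamma\to G$ be $\Theta$--Anosov. On some neighborhood of $0\in\CO$, the cataclysm map $\eps\mapsto\Lambda^\eps\rho$ is defined, is continuous, and takes $\Theta$--Anosov values.
\end{thm}

The neighborhood comes from H\"older estimates, and is not explicit. The map is said to be injective in \cite{Dr}. Pfeil showed that this fails for certain reducible representations, and gave a sufficient condition for injectivity. More recently, H.~Jung \cite{Ju} proved that cataclysms vary continuously under weak convergence of twisted measured laminations.

Global results are known when the shears commute and the flags are in general position. Thurston and F.~Bonahon \cite{Th,Bon1} parametrized Teichm\"uller space by a convex polyhedral cone of transverse cocycles. Bonahon and Dreyer \cite{BD} did the same for the Hitchin component of $\PSL_n(\R)$, adding triangle invariants to the shears. S.~Maloni, G.~Martone, F.~Mazzoli and T.~Zhang \cite{MMMZ} extended these coordinates to the representations into $\mathrm{PGL}_d(\mathbb C)$ that are Borel Anosov along $\lambda$ and send every plaque to a triple of flags in general position. Our aim is a global theory for every $G$ and every $\Theta$, without any hypothesis of general position.

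\subsection*{Results}
A representation is \emph{$\lambda$--Anosov} if it satisfies the $\Theta$--Anosov condition along the leaves of $\lambda$; see \S\ref{sect:anosov}. Every $\Theta$--Anosov representation is $\lambda$--Anosov. A $\lambda$--Anosov representation $\rho$ assigns a length $\ell^\rho_\alpha(\mu)>0$ to each root $\alpha\in\Theta$ and each flow-invariant probability measure $\mu$ on $\La$. With $\tau$ denoting Thurston's intersection number, set
$$
\Omega_\rho=\bigl\{\eps\in\CO:\ \ell^\rho_\alpha(\mu)+\tau(\mu,\alpha\circ\eps)>0\text{ for all }\alpha\in\Theta\text{ and all ergodic }\mu\bigr\}.
$$
There are finitely many ergodic measures, so $\Omega_\rho$ is an open convex polyhedron containing $0$.

\begin{thm}\label{thm:main} \textsc{(Global Cataclysm Theorem)}
Let $\rho\colon\Gamma\to G$ be $\lambda$--Anosov.
\begin{enumerate}
\item The infinite products that define $\Lambda^\eps\rho$ converge absolutely for every $\eps\in\Omega_\rho$. The representation $\Lambda^\eps\rho$ is $\lambda$--Anosov and depends real analytically on $\eps$.
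\item We have $\ell^{\Lambda^\eps\rho}_\alpha(\mu)=\ell^\rho_\alpha(\mu)+\tau(\mu,\alpha\circ\eps)$, and $\Lambda^{\eps'}(\Lambda^\eps\rho)=\Lambda^{\eps+\eps'}\rho$ whenever $\eps$, $\eps+\eps'\in\Omega_\rho$.
\item The domain is maximal: if $\eps_j\in\Omega_\rho$ converges to a point of $\partial\Omega_\rho$, no sequence of conjugates of the $\Lambda^{\eps_j}\rho$ accumulates on a $\lambda$--Anosov representation.
\item There is a linear subspace $K_\rho\subset\CO$ such that $\Lambda^\eps\rho$ and $\Lambda^{\eps'}\rho$ are conjugate if and only if $\eps-\eps'\in K_\rho$. It is zero if $\iota$ fixes every element of $\Theta$, or if the flag triple of every plaque has compact stabilizer.
\end{enumerate}
\end{thm}

Cataclysms only shear by central elements of the Levi subgroup $L$ of type $\Theta$. Theorem~\ref{thm:main} follows from a statement in which all of $L$ is allowed, and which reaches every $\lambda$--Anosov representation. Let $U^\pm$ be the unipotent radicals of the two standard opposite parabolic subgroups, and let $M\supset L$ be the stabilizer of this unordered pair. Let $S^\circ$ be $S$ punctured once in each component of $S-\lambda$. The orientation cover of $\lambda$ extends to a double cover of $S^\circ$.

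\begin{thm}\label{thm:gluing} \textsc{(Gluing Theorem)}
The space of conjugacy classes of $\lambda$--Anosov representations $\Gamma\to G$ is homeomorphic to the space of isomorphism classes of the following data:
\begin{enumerate}
\item a flat principal $M$--bundle over $S^\circ$, whose quotient by $L$ is identified with the orientation cover, and whose parallel transport along the leaves of $\La$ contracts the Lie algebra of $U^+$ exponentially;
\item at each puncture, a factorization of the monodromy as a product $u_1u_2u_3$ with $u_1,u_3\in U^+$ and $u_2\in U^-$.
\end{enumerate}
The representation depends real analytically on these data.
\end{thm}

The group $\pi_1(S^\circ)$ is free. The data therefore consist of finitely many matrices, subject to one algebraic relation per puncture and to one open condition. We will mostly handle them in an equivalent form, which we call a \emph{shear system}.

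Our last result concerns the $\Theta$--positive representations of O.~Guichard, Labourie and A.~Wienhard \cite{GW2,GLW}. These include the Hitchin representations into all split groups and the maximal representations into Hermitian groups of tube type, as well as families in $\mathrm{SO}(p,q)$ and in four exceptional groups. A shear system is \emph{positive} if any two plaques, glued by their shear, form a positive quadruple of flags.

\begin{thm}\label{thm:positive} \textsc{(Positivity Theorem)}
Suppose that $G$ has a positive structure relative to $\Theta$. A representation $\rho$ is $\Theta$--positive if and only if it is $\lambda$--Anosov and its shear system is positive. In this case $\Lambda^\eps\rho$ is $\Theta$--positive, hence $\Theta$--Anosov, for every $\eps\in\Omega_\rho$. Moreover, the cataclysm map is a proper injection of $\Omega_\rho$ into the space of conjugacy classes of representations.
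\end{thm}

Theorems~\ref{thm:gluing} and \ref{thm:positive} thus parametrize the $\Theta$--positive representations, for an arbitrary maximal lamination. They also show that earthquake flows are complete on these spaces; see Corollary~\ref{cor:earthquake}.

\subsection*{Remarks}
Dreyer \cite{Dr} announced, for $\PSL_n(\R)$, a notion of Anosov representation along a lamination, and a criterion in terms of lengths for the existence of cataclysm paths. The notion was developed in \cite{Wa,MMMZ}. For the representations treated in \cite{Bon1,BD,MMMZ}, a polyhedral domain is already provided by the coordinates constructed there. The variation formula in Theorem~\ref{thm:main} generalizes the one that Dreyer proved for small shears, and additivity for small shears is due to Pfeil. She also allows nonmaximal laminations and nonlinear groups with finite centre, which we do not discuss.

The slithering map of \S\ref{sect:slither} is an idea of Bonahon and Dreyer \cite{BD}, further developed in \cite{MMMZ}. Describing a local system by a simpler one, reglued by unipotents across walls, is the nonabelianization of Gaiotto, Moore and Neitzke \cite{GMN}; see \cite{IM} for reductive groups and \cite{KR} for a version with noncommutative blocks. A.~Fenyes \cite{Fe} carried out abelianization along laminations for $\mathrm{SL}_2$. On punctured surfaces, where an ideal triangulation replaces $\lambda$ and no convergence question arises, framed and positive representations were parametrized in \cite{GRW}. Our contribution is to show that, on a closed surface and for any $G$ and $\Theta$, one contraction condition makes the infinite regluing converge and characterizes its output.

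For a representation that is not positive, we do not determine which $\eps\in\Omega_\rho$ give $\Theta$--Anosov representations. They form a neighborhood of $0$ when $\rho$ is $\Theta$--Anosov, but need not fill $\Omega_\rho$; see Remark~\ref{rem:example}.

\section{Anosov representations}

\subsection{Flags}\label{sect:flags}
We view $G$ as a closed subgroup of some $\mathrm{GL}_d(\R)$. Let $\F$ be its flag manifold of type $\Theta$, with standard transverse flags $e^+$ and $e^-$. The group $L$ fixes both of them, and $M$ preserves the set $\{e^+,e^-\}$. Pick $w\in M-L$. For a flag $F$, let $U_F$ be the unipotent radical of its stabilizer, with Lie algebra $\fu_F$. We write $U^\pm$ and $\fu^\pm$ when $F=e^\pm$. The group $U_F$ acts simply transitively on the dense open set of flags transverse to $F$.

A \emph{frame} of a transverse pair $(F^+,F^-)$ is an element $h\in G$ such that $he^\pm=F^\pm$. The group $L$ acts simply transitively, on the right, on these frames.

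Let $\aT$ be the intersection of the kernels of the simple roots that are not in $\Theta$. We use three standard facts. First, $\exp\aT$ is central in $L$, and $\Ad(w)=-\iota$ on $\aT$. Second, there is a continuous $M$--equivariant homomorphism $\pi\colon L\to\aT$ with $\pi(\exp H)=H$. Third, the weight spaces $\fu_\alpha$ of $\aT$, for $\alpha\in\Theta$, are $L$--invariant and generate the Lie algebra $\fu^+$.

\subsection{The Anosov condition along a lamination}\label{sect:anosov}
Let $\Le$ be the space of oriented leaves of $\widetilde\lambda$. A leaf $g\in\Le$ has endpoints $g^\pm$, and $\bar g$ is the same leaf with the opposite orientation. We identify $\La$ with the compact set of unit vectors of $S$ tangent to $\lambda$, and we write $v\mapsto v_t$ for the geodesic flow.

Let $V$ be a $\Gamma$--equivariant vector bundle over $\Le$. For each unit vector $v$ directing a leaf $g$, choose a norm $\|\ \|_v$ on $V_g$, continuously and equivariantly in $v$. We say that $V$ is \emph{contracting} if there are constants $C,a>0$ such that
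$$
\|X\|_{v_t}\leq Ce^{-at}\|X\|_v\qquad\text{for all }t\geq0\text{ and all }X\in V_g.
$$
As $\La$ is compact, the choice of norms is irrelevant.

A representation $\rho\colon\Gamma\to G$ is \emph{$\lambda$--Anosov} if there is a continuous $\rho$--equivariant \emph{flag map} $\xi\colon\Le\to\F$ such that $\xi(g)$ is transverse to $\xi(\bar g)$ for every $g$, and such that the bundle $g\mapsto\fu_{\xi(g)}$ is contracting. Replacing $\Le$ by the space of all oriented geodesics gives the definition of a $\Theta$--Anosov representation. The next lemma is well known in similar settings \cite{La,GW1,Wa}.

\begin{lem}\label{lem:flagmap}
The flag map is unique and locally H\"older continuous, and $\xi(g)$ depends only on $g^+$. The $\lambda$--Anosov representations form an open set, on which $\xi$ varies continuously and the constants $C$, $a$ can be chosen locally uniformly.
\end{lem}

\begin{proof}
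Let $v$, $v'$ direct the leaves $g$, $g'$. By compactness, there is $\delta>0$ with the following property: if $d(v_t,v'_t)\leq\delta$, then $\xi(g')=\exp(Y)\xi(g)$ for some $Y\in\fu_{\xi(\bar g)}$ with $\|Y\|_{-v_t}\leq1$. Contraction along $\bar g$ then gives $\|Y\|_{-v}\leq Ce^{-at}$. Since $d(v_t,v'_t)=\OO(e^td(v,v'))$, we obtain $d(\xi(g),\xi(g'))=\OO(d(v,v')^a)$ on compact sets. If $g$ and $g'$ have the same positive endpoint, $t$ can be taken arbitrarily large, so that $Y=0$.

Choose $\gamma_j\in\Gamma$ such that the vectors $\gamma_j^{-1}v_j$ stay in a compact set. Choose a frame $h$ of $(\xi(g),\xi(\bar g))$, and bounded frames $h_j$ of the corresponding pairs for $\gamma_j^{-1}g$. Then $\rho(\gamma_j)=h\,l_jh_j^{-1}$ with $l_j\in L$, and contraction means that $\Ad(l_j)\to0$ on $\fu^-$. Along a subsequence, $\rho(\gamma_j)$ therefore converges to the constant $\xi(g)$ on a dense open subset of $\F$. Two dense open sets meet, so $\xi$ is unique.

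Finally, the sections of the flat $\F$--bundle over $\La$ that are near $\xi$ have the form $\exp(Y)\xi(g)$ with $Y\in\fu_{\xi(\bar g)}$. In the coordinate $Y$, pulling back by the flow for a large time is a linear map of norm at most $1/4$. For a nearby representation, the same operator is $C^1$--close to this one on the unit ball, and is a contraction of ratio $1/2$. Its fixed point is flow invariant and varies continuously. It is the new flag map, and the bound on the derivative is the contraction property.
\end{proof}

We may thus write $\xi(x)$ when $x$ is an endpoint of a leaf, and we set $\xi[g]=(\xi(g^+),\xi(g^-))$.

\subsection{Length functions}\label{sect:lengths}
Let $E$ be a $\Gamma$--equivariant principal $L$--bundle over $\Le$, and put $V=E\times_L\fu^+$. For $\alpha\in\Theta$, let $A^\alpha_t(v)$ be the norm of the identity map of $E_g\times_L\fu_\alpha$, from $\|\ \|_v$ to $\|\ \|_{v_t}$. For an invariant probability measure $\mu$ on $\La$, set
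$$
\ell^E_\alpha(\mu)=-\lim_{t\to\infty}\frac1t\int\log A_t^\alpha\,d\mu .
$$
The limit exists by subadditivity. When $E_g$ is the set of frames of $\xi[g]$, this is the length $\ell_\alpha^\rho(\mu)$. If $\mu$ is carried by a closed leaf, it is the value of $\alpha$ on the Jordan projection of the holonomy, divided by the hyperbolic length of the leaf.

\begin{lem}\label{lem:criterion}
There are finitely many ergodic measures $\mu$ on $\La$. The bundle $V$ is contracting if and only if $\ell_\alpha^E(\mu)>0$ for all of them and all $\alpha\in\Theta$.
\end{lem}

\begin{proof}
Ergodic measures are linearly independent elements of the space of transverse cocycles for $\La$, whose dimension is finite \cite{Bon2}.

By a theorem of Schreiber \cite{Sc}, a continuous subadditive cocycle $B_t$ over a flow on a compact metric space satisfies $\lim\frac1t\max B_t=\sup_\mu\lim\frac1t\int B_t\,d\mu$, where $\mu$ ranges over the ergodic measures. So $E\times_L\fu_\alpha$ is contracting exactly when all the $\ell^E_\alpha(\mu)$ are positive. These bundles are subbundles of $V$. Conversely, iterated brackets present $V$ as a quotient of a finite sum of their tensor products.
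\end{proof}

\section{Preliminaries}

\subsection{Estimates for plaques}\label{sect:plaques}
Let $P\neq Q$ be plaques. Let $[P,Q]\subset\Le$ be the set of leaves that separate them, oriented with $P$ on the left. It is compact and open in $\Le$. Let $(P,Q)$ be the set of plaques that separate them. Both sets are ordered from $P$ to $Q$.

The first leaf of $[P,Q]$ is a side $g'_P$ of $P$, and the last one is a side $g_Q$ of $Q$. Each $R\in(P,Q)$ has two sides $g_R<g'_R$ in $[P,Q]$, with a common endpoint $x_R$. For $g\in[P,Q]$, let $(P,g)$ be the set of those $R\in(P,Q)$ that precede $g$.

On each of its two sides, a leaf either bounds a plaque or is a limit of other leaves. This has two familiar consequences.
\begin{itemize}
\item[(T1)] If $P$ and $P'$ are on the same side of a leaf $g$, some plaque lies weakly between $P$ and $g$ and also weakly between $P'$ and $g$.
\item[(T2)] Any three plaques have a \emph{median}, namely a plaque lying weakly between any two of them.
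\end{itemize}
For (T2), when none of the three plaques separates the other two, take the last leaf that separates the first plaque from both of the others. The median is the plaque adjacent to it on the far side.

Let $\kappa$ be the geodesic segment joining the centres of $P$ and $Q$. The \emph{depth} $r(R)$ of $R\in(P,Q)$ is the distance from the centre of $R$ to $\kappa\cap R$. It plays the role of the divergence radius of \cite{Bon1,Dr}. The implied constants below may depend on $P$ and $Q$.

\begin{lem}\label{lem:depth}
\begin{enumerate}
\item There are $\OO(1+r)$ plaques of depth at most $r$.
\item If all plaques between $g$, $g'\in[P,Q]$ have depth greater than $r$, the unit vectors directing $g$ and $g'$ at their intersections with $\kappa$ are at distance $\OO(e^{-r/2})$.
\item Let $V$ be a contracting bundle, and let $X(R,g)\in V_g$ be chosen equivariantly for every plaque $R$ and every oriented side $g$ of $R$. For $R\in(P,Q)$, let $g$ be the side $g_R$ oriented towards $x_R$, and let $v$ direct $g$ at $g\cap\kappa$. Then $\|X(R,g)\|_v=\OO(e^{-ar(R)})$.
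\end{enumerate}
\end{lem}

\begin{proof}
With the notation of (3), let $v^R$ direct $g$ at the projection of the centre of $R$. The segment $\kappa$ has finite length and meets both sides of $R$ that end at $x_R$. Hence $v=v^R_t$ with $t=r(R)+\OO(1)$. The vectors $v^R$ fall into finitely many $\Gamma$--orbits, which proves (3). It also proves (1), because a geodesic segment of length $r$ meets $\OO(1+r)$ translates of $\kappa$.

The arc $\kappa\cap R$ has length $\OO(e^{-r(R)})$, and $\kappa\cap\widetilde\lambda$ has measure zero \cite{Bon1,Bon2}. By (1), the part of $\kappa$ between $g$ and $g'$ has length $\OO(e^{-r/2})$. This gives (2), since the direction of the leaves is a Lipschitz function of the point.
\end{proof}

\subsection{Ordered products}
A family of invertible matrices $(x_i)$, indexed by a countable totally ordered set, is \emph{summable} if $\sum\|x_i-\mathrm{Id}\|<\infty$.

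\begin{lem}\label{lem:product}
If $(x_i)$ is summable, its ordered products over finite subsets converge to an invertible matrix $\prod x_i$ as the subset increases. All subproducts and their inverses are uniformly bounded. Two subproducts differ by $\OO(\sum\|x_i-\mathrm{Id}\|)$, where the sum ranges over the indices occurring in only one of them.

If $(y_i)$ is also summable and $X_i=\prod_{j<i}x_j$, then
\begin{equation}\label{eq:product}
\prod(y_ix_i)=\prod\bigl(X_iy_iX_i^{-1}\bigr)\cdot\prod x_i .
\end{equation}
In particular,
\begin{equation}\label{eq:inverse}
\prod\bigl(X_ix_i^{-1}X_i^{-1}\bigr)=\Bigl(\prod x_i\Bigr)^{-1}.
\end{equation}
\end{lem}

\begin{proof}
The family $(x_i^{-1})$ is summable too. Every finite subproduct has norm at most $\exp\sum\|x_i-\mathrm{Id}\|$, and inserting the factor $x_i$ changes it by $\OO(\|x_i-\mathrm{Id}\|)$. The first assertions follow.

For a finite set of indices, \eqref{eq:product} is a telescoping identity. As this set increases, the corresponding partial products converge to the $X_i$ uniformly in $i$. Since $(y_i)$ is summable, the identity passes to the limit. Taking $y_i=x_i^{-1}$ gives \eqref{eq:inverse}.
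\end{proof}

In particular, if $(x_R)_{R\in(P,Q)}$ is summable, then $\prod_{R\in(P,g)}x_R$ is a continuous function of $g\in[P,Q]$.

\subsection{Transverse cocycles}\label{sect:cocycles}
A \emph{transverse cocycle} for $\La$ is a $\Gamma$--invariant function $\beta$ on ordered pairs of distinct plaques, such that $\beta(P,Q)=\beta(P,R)+\beta(R,Q)$ for all $R\in(P,Q)$. The space $\CO$ consists of the $\aT$--valued transverse cocycles $\eps$ that satisfy $\eps(Q,P)=\iota\,\eps(P,Q)$.

For $g\in\Le$, let $\mathbb A_g(\beta)$ be the set of families $q=(q_T)$, indexed by the plaques, such that $q_P-q_Q=\beta(P,Q)$ whenever $g\in[P,Q]$. By additivity and (T1), it is an affine space over the space of values of $\beta$. The maps $q\mapsto q_P$ over the sets $[P,Q]$ make $\mathbb A(\beta)$ into an equivariant affine bundle with locally constant transition maps. Using a partition of unity, choose $q(v)\in\mathbb A_g(\beta)$ continuously and equivariantly in the vector $v$ directing $g$. For real-valued $\beta$, set
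$$
\tau(\mu,\beta)=\int\bigl(q(v_1)-q(v)\bigr)\,d\mu(v).
$$
This number does not depend on the section $q$, and is linear in $\beta$. It is the value on $\mu$ of the cohomology class dual to $\beta$. Up to the sign convention it is therefore Thurston's intersection number, although only the formula above will be used.

\section{Shear systems}

\subsection{Gluing flag triangles}\label{sect:systems}
Suppose that every plaque $T$ carries three pairwise transverse flags $f_T(x)$, one for each vertex $x$. For an oriented side $g$ of $T$, put $f_T[g]=(f_T(g^+),f_T(g^-))$. For $R\in(P,Q)$, let $u_{PRQ}$ be the unique element of $U_{f_R(x_R)}$ that sends $f_R[g'_R]$ to $f_R[g_R]$.

A \emph{shear system} $(f,\sigma)$ consists of such flags, together with elements $\sigma_{PQ}\in G$ for all plaques $P\neq Q$, subject to the following conditions:
\begin{itemize}
\item[(S1)] $f_{\gamma T}(\gamma x)=f_T(x)$ and $\sigma_{\gamma P\,\gamma Q}=\sigma_{PQ}$ for all $\gamma\in\Gamma$, and $\sigma_{QP}=\sigma_{PQ}^{-1}$;
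\item[(S2)] $\sigma_{PQ}\,f_Q[g_Q]=f_P[g'_P]$;
\item[(S3)] $\sigma_{PQ}=\sigma_{PR}\,u_{PRQ}\,\sigma_{RQ}$ for all $R\in(P,Q)$.
\end{itemize}
The last condition is a noncommutative form of the quasi-additivity of \cite{BD}. We give the set of shear systems the topology of pointwise convergence. A \emph{gauge transformation} is a $\Gamma$--invariant family $(z_T)$ of elements of $G$. It acts by $f_T\mapsto z_Tf_T$ and $\sigma_{PQ}\mapsto z_P\sigma_{PQ}z_Q^{-1}$.

\subsection{The frame bundle}
Let $g\in\Le$. Every plaque $T$ has one side facing $g$, which we orient parallel to $g$. Let $E_g$ be the set of families $h=(h_T)$, where $h_T$ is a frame of the pair of flags $f_T$ on this side, such that
$$
h_P=\sigma_{PQ}h_Q\qquad\text{whenever }g\in[P,Q].
$$

\begin{lem}
For every $T$, the map $h\mapsto h_T$ is a bijection from $E_g$ to the set of these frames.
\end{lem}

\begin{proof}
Say that $T$ is on the right of $g$. The frame $h_T$ determines $h_P=\sigma_{PT}h_T$ for $P$ on the left, and then $h_Q=\sigma_{QP}h_P$ for $Q$ on the right. We only need $\sigma_{QP}\sigma_{PT}$ to be independent of $P$. By (T1), it suffices to compare $P$ with a plaque $P'$ between $P$ and $g$. Expand both factors at $P'$ by (S3). As $u_{QP'P}=u_{PP'T}^{-1}$, the product reduces to $\sigma_{QP'}\sigma_{P'T}$.
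\end{proof}

The charts $h\mapsto h_P$ over the sets $[P,Q]$ have constant transition maps. They make $E$ into a principal $L$--bundle over $\Le$, on which $\Gamma$ acts by $(\gamma h)_{\gamma T}=h_T$. Right multiplication by $w$ sends $E_g$ to $E_{\bar g}$. We say that $(f,\sigma)$ is \emph{contracting} if $E\times_L\fu^+$ is contracting.

\subsection{A finite description}
Take the punctures of $S^\circ$ at the centres of the plaques. Join each centre to the three vertices by geodesic rays, the \emph{walls}. They divide the plaque into three open \emph{sectors}, one along each side. At each puncture, fix a sector and an orientation of its side. The monodromy in Theorem~\ref{thm:gluing} is read in a point of the bundle lying above this orientation, along the loop that first crosses the wall going to the positive endpoint. Changing this point conjugates the monodromy and its factors by an element of $L$.

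\begin{pro}\label{pro:finite}
The space of gauge classes of shear systems is homeomorphic to the space of isomorphism classes of the data of Theorem~\ref{thm:gluing}, with the contraction condition omitted. The two contraction conditions correspond.
\end{pro}

\begin{proof}
For $P\neq Q$, let $W_{PQ}$ be the union of the leaves of $[P,Q]$, of the sectors along these leaves, and of the walls going to the vertices $x_R$ for $R\in(P,Q)$. It is an open strip, and is simply connected. These strips cover the complement of the centres in $\St$.

Start with a shear system. Above the points of a leaf $g$, and of a sector along $g$, place the principal homogeneous $M$--space $E_g\sqcup E_{\bar g}$. Across the wall of $R$ going to $x$, identify $h$ with $h'$ when $h'_R=uh_R$, where $u\in U_{f_R(x)}$ sends the flags of the first side to those of the second. By (S3), the map $h\mapsto h_P$ respects these identifications over $W_{PQ}$. These maps are the charts of a flat $M$--bundle, which descends to $S^\circ$. Its restriction to the leaves is given by $E$, so the two contraction conditions agree.

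Crossing the three walls around a puncture changes a frame $h_R$ successively into $h_Ru_1$, $h_Ru_1u_2$ and $h_Ru_1u_2u_3$, with $u_1,u_3\in U^+$ and $u_2\in U^-$. This is the factorization of the monodromy.

Conversely, start with a flat bundle and factorizations. Since $u_1u_2u_3\in M-L$, the flags $e^+$, $e^-$, $u_1e^-$ form three transverse pairs, with frames $\mathrm{Id}$, $u_1$ and $u_1u_2$. Take these flags as $f_T$. Use the three frames to identify the fibres over the sectors of $T$ with the frames of its sides. Crossing a wall then acts by the unipotent element described above. Parallel transport in $W_{PQ}$, from the sector of $Q$ to the sector of $P$, commutes with $M$, and so is left multiplication by some $\sigma_{PQ}\in G$. Conditions (S1) and (S2) are immediate. Condition (S3) holds because $W_{PQ}$ is the union of $W_{PR}$, $W_{RQ}$ and one wall of $R$.

The two constructions are inverse to each other up to gauge and isomorphism. They are continuous, because a compact path meets only finitely many charts of a suitable cover. More precisely, in the second construction each $\sigma_{PQ}$ and each $u_{PRQ}$ is a fixed word in the $u_i$ and in the holonomies of finitely many paths.
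\end{proof}

\section{Shear systems and flag maps}

Fix a plaque $P_0$. A \emph{trivialization} of a representation $\rho$ is a family of elements $k_T\in G$ with $k_{\gamma T}=\rho(\gamma)k_T$ and $k_{P_0}=\mathrm{Id}$. Trivializations exist, because $\Gamma$ acts freely on the plaques.

The pair $(\rho,k)$ is equivalent to the family $c_{PQ}=k_P^{-1}k_Q$, which can be any $\Gamma$--invariant family satisfying $c_{PQ}=c_{PR}c_{RQ}$ for all $P$, $Q$, $R$. Indeed, one recovers $k_T=c_{P_0T}$ and $\rho(\gamma)=c_{P_0\,\gamma P_0}$. Gauge transformations act by $c_{PQ}\mapsto z_Pc_{PQ}z_Q^{-1}$, and their orbits correspond to the conjugacy classes of representations.

In view of Proposition~\ref{pro:finite}, Theorem~\ref{thm:gluing} reduces to the following statement and to the analyticity proved in \S\ref{sect:regularity}.

\begin{thm}\label{thm:equiv}
There is a gauge equivariant homeomorphism $(\rho,k)\mapsto(f,\sigma)$ from the space of trivialized $\lambda$--Anosov representations to the open set of contracting shear systems. It satisfies $f_T(x)=k_T^{-1}\xi(x)$, and $E$ is isomorphic to the bundle of frames of $\xi$. The inverse is given by
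\begin{equation}\label{eq:glue}
c_{PQ}=\lim\ \sigma_{PR_1}\sigma_{R_1R_2}\cdots\sigma_{R_mQ},
\end{equation}
where the finite subset $\{R_1<\dots<R_m\}$ increases to $(P,Q)$.
\end{thm}

\subsection{From a representation to a shear system}\label{sect:slither}
Let $\rho$ be $\lambda$--Anosov. For $R\in(P,Q)$, let $n_R$ be the element of $U_{\xi(x_R)}$ that sends $\xi[g'_R]$ to $\xi[g_R]$. Lemma~\ref{lem:depth}(3), applied to $\log n_R\in\fu_{\xi(x_R)}$, gives
\begin{equation}\label{eq:ndecay}
\|n_R-\mathrm{Id}\|=\OO(e^{-ar(R)}).
\end{equation}
By Lemma~\ref{lem:depth}(1), this family is summable. We can therefore define the \emph{slithering maps}
$$
\Sigma_{PQ}=\prod_{R\in(P,Q)}n_R,\qquad\Sigma_{Pg}=\prod_{R\in(P,g)}n_R .
$$

\begin{lem}\label{lem:slither}
For every $g\in[P,Q]$, we have $\Sigma_{Pg}\,\xi[g]=\xi[g'_P]$.
\end{lem}

\begin{proof}
The function $g\mapsto\Sigma_{Pg}\xi[g]$ takes the same value at $g_R$ and at $g'_R$, by the definition of $n_R$. The plaques of depth at most $r$ cut $[P,Q]$ into $\OO(1+r)$ intervals. On each interval, $\Sigma_{Pg}$ varies by $\OO(e^{-ar/2})$ by \eqref{eq:ndecay} and Lemma~\ref{lem:product}. The same holds for $\xi[g]$, by Lemma~\ref{lem:depth}(2) and the H\"older estimate in the proof of Lemma~\ref{lem:flagmap}. The oscillation of the function is thus $\OO((1+r)e^{-ar/2})$ for every $r$, so the function is constant.
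\end{proof}

Given a trivialization $k$, set
$$
f_T(x)=k_T^{-1}\xi(x),\qquad\sigma_{PQ}=k_P^{-1}\Sigma_{PQ}k_Q .
$$
Then $u_{PRQ}=k_R^{-1}n_Rk_R$. Condition (S1) is clear, (S2) is Lemma~\ref{lem:slither}, and (S3) is the identity $\Sigma_{PQ}=\Sigma_{PR}n_R\Sigma_{RQ}$.

To a frame $\mathbf h$ of $\xi[g]$, associate the family $h_T=k_T^{-1}\Sigma_{Tg}\mathbf h$. It belongs to $E_g$, by Lemma~\ref{lem:slither} and because $\Sigma_{PQ}=\Sigma_{Pg}\Sigma_{Qg}^{-1}$ for $g\in[P,Q]$. This is a continuous equivariant isomorphism from the bundle of frames of $\xi$ to $E$. In particular, $(f,\sigma)$ is contracting.

\subsection{From a shear system to a representation}\label{sect:glue}
Now let $(f,\sigma)$ be any contracting shear system. For $R\in(P,Q)$, put
$$
b_R=\sigma_{PR}\,u_{PRQ}^{-1}\,\sigma_{PR}^{-1}.
$$
Let $g$ be the side $g_R$ oriented towards $x_R$. The chart $h\mapsto h_R$ identifies $\log u_{PRQ}^{-1}$ with a vector $X(R,g)\in E_g\times_L\fu^+$, which depends equivariantly on $(R,g)$. Since $h_P=\sigma_{PR}h_R$, the same vector is $\log b_R$ in the chart $h\mapsto h_P$. This last chart is defined on a compact set containing all the leaves that cross $\kappa$. Lemma~\ref{lem:depth}(3) therefore gives
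\begin{equation}\label{eq:bdecay}
\|b_R-\mathrm{Id}\|=\OO(e^{-ar(R)}),
\end{equation}
and $(b_R)$ is summable.

By (S3), $\sigma_{PR}\sigma_{RQ}=b_R\sigma_{PQ}$. By induction,
\begin{equation}\label{eq:finite}
\sigma_{PR_1}\sigma_{R_1R_2}\cdots\sigma_{R_mQ}=b_{R_1}\cdots b_{R_m}\sigma_{PQ}.
\end{equation}
So the limit \eqref{eq:glue} exists, and
\begin{equation}\label{eq:c}
c_{PQ}=B_{PQ}\,\sigma_{PQ},\qquad\text{where }B_{PQ}=\prod_{R\in(P,Q)}b_R .
\end{equation}
Put $c_{PP}=\mathrm{Id}$. Formula \eqref{eq:glue} shows that $c$ is $\Gamma$--invariant, that $c_{QP}=c_{PQ}^{-1}$, and that $c_{PQ}=c_{PR}c_{RQ}$ when $R\in(P,Q)$. Passing through the median, we obtain this relation for any three plaques. Hence $c$ defines a trivialized representation $(\rho,k)$.

\begin{lem}\label{lem:anosov}
The representation $\rho$ is $\lambda$--Anosov, and $\xi(x)=k_Tf_T(x)$ for every vertex $x$ of a plaque $T$.
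\end{lem}

\begin{proof}
Let $h\in E_g$. For any plaque $P$, set
$$
J_P(h)=k_P\lim\ \sigma_{PR_1}\cdots\sigma_{R_{m-1}R_m}h_{R_m},
$$
where $\{R_1<\dots<R_m\}$ increases to the set $(P,g)$ of plaques between $P$ and $g$. If this set is empty, $J_P(h)=k_Ph_P$. By \eqref{eq:finite}, the limit exists and
\begin{equation}\label{eq:J}
J_P(h)=k_P\Bigl(\prod_{R\in(P,g)}b_R\Bigr)h_P .
\end{equation}

Let $P$ and $Q$ be on opposite sides of $g$. Exactly one factor $\sigma_{RR'}$ of the finite product in \eqref{eq:glue} joins the two sides of $g$, and it equals $h_Rh_{R'}^{-1}$. In the limit, $c_{PQ}=k_P^{-1}J_P(h)J_Q(h)^{-1}k_Q$, that is, $J_P(h)=J_Q(h)$. Consequently, $J=J_P$ does not depend on $P$.

By \eqref{eq:J}, the map $J\colon E\to G$ is continuous and commutes with right multiplication by $M$. It also satisfies $J(\gamma h)=\rho(\gamma)J(h)$. Set $\xi(g)=J(h)e^+$. This map is continuous and equivariant, and $\xi(\bar g)=J(h)e^-$ is transverse to $\xi(g)$. The formula $[h,X]\mapsto\Ad(J(h))X$ defines a continuous equivariant isomorphism from $E\times_L\fu^+$ to the bundle $g\mapsto\fu_{\xi(g)}$, which is therefore contracting. Finally, $J(h)=k_Th_T$ when $g$ is a side of $T$.
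\end{proof}

\begin{lem}
The constructions of \S\ref{sect:slither} and \S\ref{sect:glue} are inverse to each other.
\end{lem}

\begin{proof}
Start from $(\rho,k)$. Then $k_Pb_Rk_P^{-1}=\Sigma_{PR}n_R^{-1}\Sigma_{PR}^{-1}$. By \eqref{eq:inverse}, $B_{PQ}=k_P^{-1}\Sigma_{PQ}^{-1}k_P$, so that \eqref{eq:c} returns $k_P^{-1}k_Q$.

Start from $(f,\sigma)$. Lemma~\ref{lem:anosov} shows that $f$ is recovered, and that $n_R=k_Ru_{PRQ}k_R^{-1}$. By \eqref{eq:c}, $k_P^{-1}n_Rk_P=B_{PR}b_R^{-1}B_{PR}^{-1}$. By \eqref{eq:inverse} again, $k_P^{-1}\Sigma_{PQ}k_P=B_{PQ}^{-1}$. Hence $k_P^{-1}\Sigma_{PQ}k_Q=B_{PQ}^{-1}c_{PQ}=\sigma_{PQ}$.
\end{proof}

\subsection{Regularity}\label{sect:regularity}
Both constructions are gauge equivariant. By Lemma~\ref{lem:flagmap}, each $n_R$ is continuous in $\rho$ and the estimate \eqref{eq:ndecay} is locally uniform. So $(f,\sigma)$ depends continuously on $(\rho,k)$.

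In the other direction, cover $\La$ by finitely many charts of $E$, and define the norms on $E\times_L\fu^+$ with a fixed partition of unity. The transition maps vary continuously with $(f,\sigma)$. So does the norm of the transport along the leaves for a fixed time, uniformly on $\La$. Contraction is therefore an open condition with locally uniform constants, and \eqref{eq:bdecay} is locally uniform. Hence the limit \eqref{eq:glue} is locally uniform, and $c$ depends continuously on $(f,\sigma)$. This proves Theorem~\ref{thm:equiv}.

Finally, consider a real analytic family of the data of Theorem~\ref{thm:gluing}. The finitely many matrices involved extend holomorphically to complex values of the parameters. The relations persist, so we obtain data for the complexification of $G$, which are contracting near the real parameters. The finite products in \eqref{eq:glue} are words in these matrices, and they converge locally uniformly. Their limit is holomorphic. This completes the proof of Theorem~\ref{thm:gluing}.

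\section{Cataclysms}

Let $\rho$ be $\lambda$--Anosov, with a trivialization $k$ and shear system $(f,\sigma)$. For $g\in\Le$ and $H\in\aT$, put $T_g^H=\mathbf h\exp(H)\mathbf h^{-1}$, where $\mathbf h$ is any frame of $\xi[g]$. The \emph{shearing maps} and the \emph{cataclysm} of \cite{Dr,Pf} are
\begin{equation}\label{eq:cata}
\varphi_{PQ}=\Bigl(\prod_{R\in(P,Q)}T_{g_R}^{\eps(P,R)}T_{g'_R}^{-\eps(P,R)}\Bigr)T_{g_Q}^{\eps(P,Q)},\qquad
\Lambda^\eps\rho(\gamma)=\varphi_{P_0\,\gamma P_0}\,\rho(\gamma).
\end{equation}
We will see that this operation is a translation in the space of shear systems.

\subsection{Twisting a shear system}
For $\eps\in\CO$, define $\sigma^\eps_{PQ}$ by the property that
$$
\sigma^\eps_{PQ}\,h=\sigma_{PQ}\,h\exp\eps(P,Q)\qquad\text{for every frame $h$ of }f_Q[g_Q].
$$
This is consistent because $\exp\aT$ is central in $L$. Condition (S2) clearly holds for $(f,\sigma^\eps)$, and (S3) follows from the additivity of $\eps$. The relation $\sigma^\eps_{QP}\sigma^\eps_{PQ}=\mathrm{Id}$ amounts to $\eps(P,Q)+\Ad(w)\eps(Q,P)=0$, which is the twist condition. So $(f,\sigma^\eps)$ is a shear system; let $E^\eps$ be its frame bundle. Twisting commutes with gauge transformations, and $(\sigma^\eps)^{\eps'}=\sigma^{\eps+\eps'}$.

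\begin{pro}\label{pro:lengths}
For every $\eps\in\CO$, we have $\ell_\alpha^{E^\eps}(\mu)=\ell_\alpha^\rho(\mu)+\tau(\mu,\alpha\circ\eps)$. In particular, $(f,\sigma^\eps)$ is contracting if and only if $\eps\in\Omega_\rho$.
\end{pro}

\begin{proof}
If $h\in E_g$ and $q\in\mathbb A_g(\eps)$, the family $h\cdot q=(h_T\exp q_T)$ belongs to $E^\eps_g$. Choose a section $q(v)$ as in \S\ref{sect:cocycles}. Use the isomorphism $h\mapsto h\cdot q(v)$ to transfer the norm $\|\ \|_v$ from $E_g\times_L\fu^+$ to $E^\eps_g\times_L\fu^+$. For $X\in\fu_\alpha$ and a fixed $q\in\mathbb A_g(\eps)$, this gives
$$
\bigl\|[h\cdot q,X]\bigr\|_v=e^{\alpha(q-q(v))}\bigl\|[h,X]\bigr\|_v .
$$
Twisting thus multiplies $A^\alpha_t(v)$ by $e^{-\alpha(q(v_t)-q(v))}$. Take logarithms and integrate to obtain the formula. The last assertion is then Lemma~\ref{lem:criterion}.
\end{proof}

\subsection{Convergence of the shearing maps}

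\begin{proof}[Proof of Theorem~\ref{thm:main}(1)--(3)]
Let $\eps\in\Omega_\rho$. Let $b_R^\eps$, $B^\eps_{PQ}$ and $c^\eps_{PQ}$ be associated with the contracting shear system $(f,\sigma^\eps)$ as in \S\ref{sect:glue}. Put
$$
m_R=T_{g_R}^{\eps(P,R)}\,n_R^{-1}\,T_{g_R}^{-\eps(P,R)}.
$$
Since $\sigma^\eps_{PR}=k_P^{-1}\Sigma_{PR}T_{g_R}^{\eps(P,R)}k_R$, we have $k_Pb_R^\eps k_P^{-1}=\Sigma_{PR}m_R\Sigma_{PR}^{-1}$. The family $(b_R^\eps)$ is summable and the $\Sigma_{PR}^{\pm1}$ are bounded, so $(m_R)$ is summable.

On the other hand $T^H_{g'_R}=n_R^{-1}T^H_{g_R}n_R$, so that the factor of index $R$ in \eqref{eq:cata} is exactly $m_Rn_R$. The product in \eqref{eq:cata} therefore converges absolutely. By \eqref{eq:product},
$$
\varphi_{PQ}=k_PB^\eps_{PQ}k_P^{-1}\,\Sigma_{PQ}\,T_{g_Q}^{\eps(P,Q)}
=k_PB^\eps_{PQ}\sigma^\eps_{PQ}k_Q^{-1}=k_P\,c^\eps_{PQ}\,k_Q^{-1}.
$$
Hence $\Lambda^\eps\rho(\gamma)=c^\eps_{P_0\,\gamma P_0}$. In other words, $\Lambda^\eps\rho$ is the $\lambda$--Anosov representation that Theorem~\ref{thm:equiv} associates with $(f,\sigma^\eps)$. Its flag map sends a vertex $x$ of $T$ to $\varphi_{P_0T}\xi(x)$.

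To see analyticity, decompose $\log n_R=\sum_\beta X_{R,\beta}$ into weight vectors for $H\mapsto\Ad(T^H_{g_R})$. Then
$$
\log m_R=-\sum_\beta e^{\beta(\eps(P,R))}X_{R,\beta}.
$$
The projections to the weight spaces are bounded independently of $R$. So the series $\sum_{R,\beta}e^{\beta(\eps(P,R))}\|X_{R,\beta}\|$ converges for every $\eps\in\Omega_\rho$. Its terms are convex in $\eps$, so it converges uniformly on every compact simplex of $\Omega_\rho$. The product \eqref{eq:cata} then converges locally uniformly for complex $\eps$ with real part in $\Omega_\rho$, and is holomorphic there. This proves (1).

Part (2) follows from Proposition~\ref{pro:lengths} and from $(\sigma^\eps)^{\eps'}=\sigma^{\eps+\eps'}$.

In (3), one of the lengths $\ell_\alpha^{\Lambda^{\eps_j}\rho}(\mu)$ tends to $0$. Lengths are invariant under conjugation, and by Lemma~\ref{lem:flagmap} they are bounded below by a positive constant near any $\lambda$--Anosov representation. This proves (3).
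\end{proof}

\subsection{Fibres of the cataclysm map}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
Let $K_\rho$ be the set of $\delta\in\CO$ such that $(f,\sigma^\delta)$ is gauge equivalent to $(f,\sigma)$. Twisting is additive and commutes with gauge transformations. By Theorem~\ref{thm:equiv}, $\Lambda^\eps\rho$ and $\Lambda^{\eps'}\rho$ are therefore conjugate exactly when $\eps-\eps'\in K_\rho$.

Let $z$ be a gauge transformation that fixes $f$. Given $P\neq Q$, choose a frame $h_Q$ of $f_Q[g_Q]$ and put $h_P=\sigma_{PQ}h_Q$. The elements $l_P=h_P^{-1}z_Ph_P$ and $l_Q=h_Q^{-1}z_Qh_Q$ belong to $L$, and
$$
z_P\sigma_{PQ}z_Q^{-1}h_Q=\sigma_{PQ}h_Q\,l_Pl_Q^{-1}.
$$
Let $Z$ be the group of those $z$ for which $l_Pl_Q^{-1}\in\exp\aT$ for all $P\neq Q$. The formula shows that $K_\rho$ is the image of the continuous homomorphism
$$
Z\to\CO,\qquad z\mapsto\delta_z,\qquad\delta_z(P,Q)=\pi(l_P)-\pi(l_Q).
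$$
Here $\delta_z$ is a twisted cocycle because $(f,\sigma)$ and its image under $z$ both satisfy (S1) and (S3).

Replacing $G$ and $\exp\aT$ by their Zariski closures in the definition of $Z$ gives a real algebraic group, in which $Z$ is open. So $Z$ has finitely many components. The image of its identity component is a linear subspace of finite index in $K_\rho$. A vector space has no nontrivial finite subgroup, so this subspace is all of $K_\rho$.

If the stabilizer of $f_P$ is compact, then $\pi(l_P)=0$. In general, $z_P$ fixes the three flags of $P$, so $l_P$ commutes with the three unipotents $u_1$, $u_2$, $u_3$ of Proposition~\ref{pro:finite}, computed in the frame $h_P$. It thus commutes with $u_1u_2u_3\in M-L$, whence $\pi(l_P)=-\iota\,\pi(l_P)$. If $\iota$ fixes $\Theta$ pointwise, it is the identity on $\aT$, and again $\pi(l_P)=0$. The same applies to $l_Q$, so $K_\rho=0$ in both cases.
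\end{proof}

\begin{rem}\label{rem:example}
Let $\rho$ be the sum of a Fuchsian representation into $\mathrm{SL}_2(\R)$ and of a trivial line. It is Borel Anosov in $\mathrm{SL}_3(\R)$. For $H=\mathrm{diag}(1,-2,1)$ we have $\iota H=-H$, and $T_g^{sH}$ is an element $D^s$ of the centralizer of $\rho$ that does not depend on $g$.

Let $\psi\colon\Gamma\to\R$ be a homomorphism, and let $\theta$ be a function on plaques with $\theta(\gamma T)=\theta(T)+\psi(\gamma)$. The cocycle $\eps(P,Q)=(\theta(Q)-\theta(P))H$ gives $\Lambda^\eps\rho(\gamma)=D^{\psi(\gamma)}\rho(\gamma)$. Taking $\psi=0$ shows that $K_\rho\neq0$, which is the phenomenon found in \cite{Pf}.

Now take $\psi\neq0$, and let $\lambda$ consist of one separating closed geodesic and of leaves spiralling to it. As $\psi$ vanishes on the closed leaf, $\Omega_\rho$ contains the whole line $\R\eps$. But if $\psi(\gamma)\neq0$, two eigenvalues of $\Lambda^{t\eps}\rho(\gamma)$ have the same modulus for some $t$. So $\lambda$--Anosov cannot be replaced by $\Theta$--Anosov in Theorem~\ref{thm:main}(1).
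\end{rem}

\section{Cataclysms and positivity}

\subsection{Positive flags}
We now assume that $G$ has a positive structure relative to $\Theta$. Let $\mathcal A$ be the group of automorphisms of the Lie algebra of $G$ that preserve $\F$. We use the following results of \cite{GW2,GLW}.

\begin{itemize}
\item[(P1)] There is an open semigroup $N\subset U^+$ such that $Ne^-$ is a connected component of the set of flags transverse to both $e^+$ and $e^-$. Its closure contains $e^\pm$. The images of $Ne^-$ under $\mathcal A$ are the \emph{diamonds}, and the images of $e^\pm$ are their \emph{extremities}. Each diamond has an \emph{opposite} with the same extremities, that of $Ne^-$ being $N^{-1}e^-$. Points of opposite diamonds are transverse.
\item[(P2)] A tuple of flags is \emph{positive} if an element of $\mathcal A$ sends it to
$$(e^+,e^-,\nu_1e^-,\nu_1\nu_2e^-,\dots)\qquad\text{with all }\nu_i\in N.$$
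This property is invariant under cyclic permutation and reversal. A quadruple $(F_1,F_2,F_3,F_4)$ is positive exactly when $F_2$ and $F_4$ lie in opposite diamonds with extremities $F_1$ and $F_3$.
\item[(P3)] The group $G$ acts properly on positive triples. Indeed, $N$ is equivariantly diffeomorphic to an open convex cone containing no line, on which the identity component of $L$ acts linearly, with closed image and finite kernel.
\item[(P4)] A representation is \emph{$\Theta$--positive} if there is an equivariant map, from a nonempty invariant subset of $\partial_\infty\St$ to $\F$, that sends cyclically ordered tuples to positive tuples. It is then $\Theta$--Anosov, and its limit map has this property on the whole circle.
\end{itemize}
We also use that the $\Theta$--positive representations form a closed subset of $\mathrm{Hom}(\Gamma,G)$ \cite{BGLPW}.

\begin{lem}\label{lem:pos}
\begin{enumerate}
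\item We have $\overline N\,N\,\overline N\subset N$.
\item A point of a diamond is transverse to every point in the closure of the opposite diamond.
\item Label the vertices of a triangulated polygon by flags. If any two adjacent triangles form a positive quadruple, and there are at least two triangles, the whole tuple is positive.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\nu\in N$ and if $\nu_j\in N$ tends to $\nu'$, then $\nu'\nu=\nu_j(\nu_j^{-1}\nu'\nu)$ lies in $N$ for large $j$, because $N$ is open. The other side is symmetric.

(2) Let $F$ be in the diamond, and let $F'$ be a limit of points $F'_j$ of the opposite one. Write $F'_j=h_jF'$ with $h_j\to\mathrm{Id}$ in $G$. For large $j$, the flag $h_jF$ is in the diamond, hence transverse to $h_jF'$.

(3) Add the triangles one at a time. Normalize the current tuple as in (P2), so that the side along which we glue is $(e^+,e^-)$. The new flag is then $\nu_0^{-1}e^-$ with $\nu_0\in N$. Applying $\nu_0$ puts the enlarged tuple in the form (P2).
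\end{proof}

A shear system is \emph{positive} if the following holds for all $P\neq Q$. Let $y_P$ be the vertex of $P$ opposite $g'_P$, and $y_Q$ the vertex of $Q$ opposite $g_Q$. Then $f_P(y_P)$ and $\sigma_{PQ}f_Q(y_Q)$ lie in opposite diamonds with extremities $f_P[g'_P]$. Each of these conditions is open and closed, so the positive shear systems form a union of connected components of the space of all shear systems.

\subsection{Positive shear systems}

\begin{pro}\label{pro:pos1}
The shear system of a $\Theta$--positive representation is positive.
\end{pro}

\begin{proof}
Fix $P\neq Q$. For $g\in[P,Q]$, the flag $\xi(y_Q)$ is transverse to both flags of $\xi[g]$. By Lemma~\ref{lem:slither}, $\Sigma_{Pg}\xi(y_Q)$ is transverse to both flags of $\xi[g'_P]$. The component of the set of such flags that contains it is a locally constant function of $g$.

This function has the same value at $g_R$ and $g'_R$. Indeed, normalize the flags of $x_R$, of the other endpoint of $g_R$, of the other endpoint of $g'_R$, and of $y_Q$ as $(e^+,e^-,\nu_1e^-,\nu_1\nu_2e^-)$. Then $n_R$ becomes $\nu_1^{-1}$, and both $\xi(y_Q)$ and $n_R\xi(y_Q)$ lie in $Ne^-$.

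The function thus extends to a locally constant function on the segment $\kappa$, and is constant. Hence $\Sigma_{PQ}\xi(y_Q)$ lies in the same diamond as $\xi(y_Q)$. This diamond is opposite to the one containing $\xi(y_P)$.
\end{proof}

\begin{pro}\label{pro:pos2}
A $\lambda$--Anosov representation whose shear system is positive is $\Theta$--positive.
\end{pro}

\begin{proof}
We show that $\xi$ is positive on the set of vertices of plaques. We first approximate it by positive tuples, and then prove that positivity survives in the limit.

Let $\T$ be a finite set of plaques that contains $P_0$ and is closed under taking medians. Any finite set of plaques is contained in such a set. Call two members of $\T$ adjacent if no other member separates them. Each side of a member faces at most one adjacent member. Gluing adjacent members along their facing sides therefore produces a triangulated polygon. The vertices of the members of $\T$ map to the vertices of the polygon, weakly preserving the cyclic order.

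For $T\in\T$, put $k^\T_T=\sigma_{P_0R_1}\cdots\sigma_{R_mT}$, where the $R_i$ are the members of $\T$ between $P_0$ and $T$. Label the vertex $x$ of $T$ by $\xi^\T(x)=k_T^\T f_T(x)$. By (S2), these labels are well defined on the polygon. By Lemma~\ref{lem:pos}(3), they form a positive tuple. By \eqref{eq:glue}, $k^\T_T\to k_T$ and $\xi^\T(x)\to\xi(x)$ as $\T$ increases.

Let $x_1,\dots,x_p$ be cyclically ordered vertices. Every open arc of $\partial_\infty\St$ contains all three vertices of some plaque. So there is a plaque $T$ with vertices $y$, $y'$, $y''$ such that $(y,y',x_1,\dots,x_p,y'')$ is cyclically ordered. Replace $\xi^\T$ by $(k^\T_T)^{-1}\xi^\T$ and $\xi$ by $k_T^{-1}\xi$, and then apply a fixed element of $\mathcal A$. We may thus assume that all these maps send $y$ to $e^+$, $y'$ to $e^-$, and $y''$ to a fixed point of $Ne^-$.

Let $I$ be the closed arc from $y'$ to $y''$ that avoids $y$. For a vertex $x\in I$, write $\xi^\T(x)=u^\T(x)e^-$ with $u^\T(x)\in U^+$. By (P2),
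$$
u^\T(x)^{-1}u^\T(x')\in N\cup\{\mathrm{Id}\}\qquad\text{for }x\leq x'\text{ in }I.
$$
The flags $\xi^\T(x)$ lie in the closure of a fixed diamond, namely the one with extremities $\xi(y')$, $\xi(y'')$ that is opposite to the diamond containing $e^+$. So does their limit $\xi(x)$, which is therefore transverse to $e^+$ by Lemma~\ref{lem:pos}(2). It follows that $u^\T(x)$ converges to some $u(x)\in U^+$, and that $u(x)^{-1}u(x')\in\overline N$ for $x\leq x'$.

If $x<x'$, choose a side of a plaque with endpoints $s$, $s'$ such that $x<s<s'<x'$. The flags $\xi(s)$ and $\xi(s')$ are transverse. So $u(s)^{-1}u(s')e^-$ lies in the closure of $Ne^-$ and is transverse to $e^\pm$. By (P1), $u(s)^{-1}u(s')\in N$. Therefore
$$
u(x)^{-1}u(x')=\bigl(u(x)^{-1}u(s)\bigr)\bigl(u(s)^{-1}u(s')\bigr)\bigl(u(s')^{-1}u(x')\bigr)\in\overline N\,N\,\overline N\subset N.
$$
By (P2), the tuple $(e^+,\xi(x_1),\dots,\xi(x_p))$ is positive, and so is its subtuple $(\xi(x_1),\dots,\xi(x_p))$. We conclude by (P4).
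\end{proof}

\subsection{Completeness of cataclysms}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
The first assertion is Propositions~\ref{pro:pos1} and \ref{pro:pos2}. Let $\rho$ be $\Theta$--positive. The connected group $\exp\aT$ preserves every diamond with extremities $e^\pm$. So $(f,\sigma^\eps)$ is positive for all $\eps$, and $\Lambda^\eps\rho$ is $\Theta$--positive for all $\eps\in\Omega_\rho$. Injectivity follows from (P3) and Theorem~\ref{thm:main}(4).

For properness, suppose that conjugates of $\Lambda^{\eps_j}\rho$ converge to a representation $\rho'$. We must show that a subsequence of $\eps_j$ converges in $\Omega_\rho$. By \cite{BGLPW}, $\rho'$ is $\Theta$--positive, and has a positive contracting shear system $(f',\sigma')$. By Theorem~\ref{thm:equiv}, there are gauge transformations $z^j$ such that $z^j\cdot(f,\sigma^{\eps_j})$ converges to $(f',\sigma')$. By (P3), a subsequence of $z^j$ converges. Along it, $\sigma^{\eps_j}$ converges, so $\eps_j$ converges to some $\eps$. The system $(f,\sigma^\eps)$ is gauge equivalent to $(f',\sigma')$, hence contracting. By Proposition~\ref{pro:lengths}, $\eps\in\Omega_\rho$.
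\end{proof}

Let $m$ be a transverse measure for $\La$, that is, a $\Gamma$--invariant locally finite measure on $\Le$, and let $H\in\aT$. The \emph{earthquake} defined by $m$ and $H$ is the cataclysm with shear
$$
\eps(P,Q)=m([P,Q])\,H+m([Q,P])\,\iota H .
$$

\begin{cor}\label{cor:earthquake}
The earthquake flow $t\mapsto\Lambda^{t\eps}\rho$ is defined and real analytic for all $t\in\R$ and all $\lambda$--Anosov $\rho$. It preserves the set of $\Theta$--positive representations.
\end{cor}

\begin{proof}
By Theorems~\ref{thm:main} and \ref{thm:positive}, it suffices to show that $\tau(\mu,\beta)=0$ when $\beta(P,Q)=m([P,Q])$ for some transverse measure $m$. For a leaf $g$ and a plaque $T$, take the mass of the leaves parallel to $g$ that lie between $T$ and $g$, counting $g$ itself with weight $1/2$. Let $q_T$ be this mass if $T$ is on the left of $g$, and its negative otherwise. This is an equivariant, locally bounded section of $\mathbb A(\beta)$ that does not depend on the vector $v$ directing $g$. It stays at bounded distance from any continuous section $q(v)$. So $q(v_t)-q(v)$ is bounded independently of $t$, and $\tau(\mu,\beta)=0$.
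\end{proof}

\begin{thebibliography}{BGLPW}

\bibitem[BGLPW]{BGLPW} J. Beyrer, O. Guichard, F. Labourie, B. Pozzetti, A. Wienhard, \emph{Positivity, cross-ratios, photons, and the Collar Lemma}, arXiv:2409.06294.

\bibitem[Bo1]{Bon1} F. Bonahon, \emph{Shearing hyperbolic surfaces, bending pleated surfaces and Thurston's symplectic form}, Ann. Fac. Sci. Toulouse Math. 5 (1996).

\bibitem[Bo2]{Bon2} F. Bonahon, \emph{Transverse H\"older distributions for geodesic laminations}, Topology 36 (1997).

\bibitem[BD]{BD} F. Bonahon, G. Dreyer, \emph{Hitchin characters and geodesic laminations}, Acta Math. 218 (2017).

\bibitem[Dr]{Dr} G. Dreyer, \emph{Thurston's cataclysms for Anosov representations}, arXiv:1301.6961.

\bibitem[Fe]{Fe} A. Fenyes, \emph{A dynamical perspective on shear-bend coordinates}, arXiv:1510.05757.

\bibitem[GMN]{GMN} D. Gaiotto, G. Moore, A. Neitzke, \emph{Spectral networks}, Ann. Henri Poincar\'e 14 (2013).

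\bibitem[GLW]{GLW} O. Guichard, F. Labourie, A. Wienhard, \emph{Positivity and representations of surface groups}, arXiv:2106.14584.

\bibitem[GRW]{GRW} O. Guichard, E. Rogozinnikov, A. Wienhard, \emph{Parametrizing spaces of positive representations}, arXiv:2210.11605.

\bibitem[GW1]{GW1} O. Guichard, A. Wienhard, \emph{Anosov representations: domains of discontinuity and applications}, Invent. Math. 190 (2012).

\bibitem[GW2]{GW2} O. Guichard, A. Wienhard, \emph{Generalizing Lusztig's total positivity}, Invent. Math. 239 (2025).

\bibitem[IM]{IM} M. Ionita, B. Morrissey, \emph{Spectral networks and non-abelianization}, arXiv:2103.12285.

\bibitem[Ju]{Ju} H. Jung, \emph{Convergence of cataclysm deformations on Anosov representations and applications}, arXiv:2606.05313.

\bibitem[KR]{KR} C. Kineider, E. Rogozinnikov, \emph{On partial abelianization of framed local systems}, arXiv:2212.08393.

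\bibitem[La]{La} F. Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. 165 (2006).

\bibitem[MMMZ]{MMMZ} S. Maloni, G. Martone, F. Mazzoli, T. Zhang, \emph{$d$--pleated surfaces and their shear-bend coordinates}, arXiv:2305.11780.

\bibitem[Pf]{Pf} M. Pfeil, \emph{Cataclysms for Anosov representations}, Geom. Dedicata (2022), arXiv:2112.05386.

\bibitem[Sc]{Sc} S. Schreiber, \emph{On growth rates of subadditive functions for semiflows}, J. Differential Equations 148 (1998).

\bibitem[Th]{Th} W. Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, arXiv:math/9801039.

\bibitem[Wa]{Wa} T. Wang, \emph{Anosov representations over closed subflows}, Trans. Amer. Math. Soc. (2023), arXiv:2112.11305.

\end{thebibliography}

\end{document}
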